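# Gaussian core and condensed tail of phase space localization measures in the random-matrix kicked top

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work on the kicked top, billiards and the Dicke model suggests that the phase space localization measures of chaotic eigenstates are universally beta distributed. We decide this question for the random-matrix ensemble that has the parity and time-reversal symmetry of the kicked top, and for the ensembles with fewer symmetries. For all Rényi–Wehrl measures of order $q\ge1$ we prove a joint Gaussian limit law with explicit covariance. Time-reversal symmetry shifts the mean by an explicit amount of order $j^{-1/2}$, where $j$ is the spin. Our main result gives the logarithmic asymptotics of the localized tail, with sharp constants, from the edge of the Gaussian core to the scale of coherent states. The tail has a condensation transition, which is discontinuous for the inverse participation ratio and continuous for the Wehrl entropy. No sequence of beta distributions reproduces either tail. For the entropy measure, however, an explicit beta distribution is correct on both sides of the transition window.

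## I. Introduction

Random matrix theory is the standard of comparison for quantum systems with a chaotic classical limit. It is expected to describe their spectra and also their eigenstates, which should resemble random vectors subject only to the symmetries of the system [1,2]. The Husimi function allows this expectation to be examined in phase space. Its second moment and its Wehrl entropy define two localization measures, $\mathcal I$ and $\mathcal L$, which estimate the fraction of phase space that a state occupies.

Wang and Robnik [3] studied these measures numerically in the kicked top [4]. In the fully chaotic regime they fitted both histograms by beta distributions and proposed that this law is universal. They also found the two measures to be almost linearly related, with widths that decrease slowly with $j$. Beta fits have been reported for billiards and the Dicke model [5], and they remain the empirical description in the most recent work [6].

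Less is known analytically. Gnutzmann and Życzkowski [7] computed the means for the circular unitary ensemble (CUE). They conjectured that the mean Wehrl entropy of the orthogonal ensemble (COE) approaches the CUE value. The difference was attributed to symmetry lines in Ref. [8]. Yan, Wang and Robnik [9] observed the convergence numerically and noted that a proof was lacking. On the torus, Nonnenmacher and Voros [10] obtained the means and typical deviations of such measures for Gaussian random states. Sodin and Tsirelson [11] proved asymptotic normality for nonlinear functionals of circular Gaussian fields, so Gaussian fluctuations in the absence of symmetry are essentially known. None of these results determines the tail, which is where a narrow beta law differs from a Gaussian.

Tails are better understood in an orthonormal basis, where the components can be represented by independent variables [12,13]. For independent summands, the competition between many small fluctuations and one large one goes back to Nagaev [14]. A similar transition appears in the physics literature on the Ornstein–Uhlenbeck process [15]. Coherent states are overcomplete, so the results for independent variables do not apply to them.

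Here we determine the localized tail of the phase space measures in a single formula (Theorem 2) and deduce the precise status of the beta law (Corollary 3). We also obtain the joint law of typical fluctuations in the presence of symmetries (Theorem 1), which proves the conjecture of Ref. [7] with a sharp rate. To our knowledge, the tail formula, its consequences and the symmetry correction are new. All results concern the random-matrix ensembles. That the deterministic top follows its ensemble is the usual conjecture of quantum chaos, and we do not prove it.

Section II introduces the ensembles and the measures. Section III states and discusses the results, and Sec. IV concludes. The proofs are in Appendices A–D.

## II. Kicked top model and its ensemble

### A. Symmetries

Let $j$ be a positive integer and $N=2j+1$. After a rotation by $\alpha/2$ about the $z$ axis, which does not affect the localization measures, the Floquet operator of Ref. [3] is

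$$
\mathcal F=e^{-i\alpha J_z/2}\,e^{-ikJ_x^2/2j}\,e^{-i\alpha J_z/2}. \tag{1}
$$

It is symmetric in the Dicke basis $|j,m\rangle$ and commutes with the parity $\Pi=e^{i\pi(j+J_z)}$. Its even eigenvectors can therefore be chosen invariant under both $\Pi$ and the complex conjugation $\Theta$ in this basis.

We treat several symmetry classes together. Let $\mathcal G$ be a subgroup of $\{1,\Pi,\Theta,\Pi\Theta\}$ with $\kappa$ elements, $\nu$ of which are antiunitary. Let $V$ be the real vector space fixed by $\mathcal G$, with inner product $h\cdot h'=\operatorname{Re}\langle h|h'\rangle$. Its dimension differs by at most one from

$$D=2N/\kappa .$$

The random state $\psi$ is uniformly distributed on the unit sphere of $V$. Up to a phase, this is the law of an eigenvector of the corresponding circular ensemble.

| Ensemble | $\kappa$ | $\nu$ | $D$ |
|---|---|---|---|
| CUE | 1 | 0 | $4j+2$ |
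| CUE, even parity | 2 | 0 | $2j+1$ |
| COE | 2 | 1 | $2j+1$ |
| COE, even parity (kicked top class) | 4 | 2 | $j+\tfrac12$ |

### B. Localization measures

A point $x=(x_1,x_2,x_3)$ of the unit sphere with angles $(\theta,\phi)$ labels the coherent state

$$
|x\rangle=\sum_{r=0}^{2j}\binom{2j}{r}^{1/2}\Big(\cos\frac\theta2\Big)^{2j-r}\Big(e^{i\phi}\sin\frac\theta2\Big)^{r}|j,j-r\rangle .
$$

On the labels, $\Pi$ reverses the signs of $x_1$ and $x_2$, while $\Theta$ reverses the sign of $x_2$. With $\sigma$ the normalized area measure,

$$
N\!\int|x\rangle\langle x|\,d\sigma=1,\qquad
|\langle x|y\rangle|=\Big(\frac{1+x\cdot y}{2}\Big)^{j}\le e^{-j\,\mathrm{dist}(x,y)^2/4}. \tag{2}
$$

The rescaled Husimi function $u(x)=N|\langle x|\psi\rangle|^2$ has unit integral. Define

$$
W_q=\int u^q\,d\sigma\quad(q>1),\qquad W_1=\int u\ln u\,d\sigma . \tag{3}
$$

The Wehrl entropy is $\ln N-W_1$, and the two measures of Ref. [3] are

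$$
\mathcal I=1/W_2,\qquad \mathcal L=e^{-W_1}. \tag{4}
$$

Lieb and Solovej [16] proved that, among unit vectors, coherent states maximize $\int\varphi(|\langle x|\psi\rangle|^2)\,d\sigma$ for every convex $\varphi$. In particular,

$$
\int|\langle x|h\rangle|^{2q}\,d\sigma\le\frac{|h|^{2q}}{2jq+1}. \tag{5}
$$

The coherent state $e_0=|j,j\rangle$ lies in $V$ in every class. Hence the maximum of $W_q$ is asymptotic to

$$
\Lambda_q=N^{q-1}/q\quad(q>1),\qquad \Lambda_1=\ln N .
$$

All limits below are taken as $j\to\infty$ with $q$ and $\mathcal G$ fixed. We write $\ell=\ln j$, and $\sim$ means that the ratio tends to one.

## III. Statistics of the localization measures in the chaotic regime

### A. Typical fluctuations and joint distribution

Let $\gamma$ be Euler's constant. For $m\ge2$ put

$$
\begin{aligned}
w_q&=\Gamma(q+1), & c_m(q)&=(-1)^m\Gamma(q+1)\binom qm\qquad(q>1),\\
w_1&=1-\gamma, & c_m(1)&=\frac1{m(m-1)} ,
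\end{aligned}
$$

and define

$$
\Sigma_{pq}=2\sum_{m\ge2}\frac{c_m(p)c_m(q)}{m},\qquad
b_q=\sum_{m\ge1}\frac{c_{2m}(q)}{4^m}\binom{2m}{m}\sqrt{\frac{\pi}{8m}} . \tag{6}
$$

**Theorem 1.** *For every $q\ge1$,*

$$
\mathbb E\,W_q=w_q+\nu\,b_q\,j^{-1/2}+o(j^{-1/2}). \tag{7}
$$

*For any finite set of orders, the variables $\sqrt D\,(W_q-\mathbb EW_q)$ converge jointly, in distribution and with all moments, to a centered Gaussian vector with covariance $\Sigma_{pq}$. Their empirical distribution over the eigenvectors of a single random matrix, and its moments, converge in probability to the same limits.*

For the two measures in Eq. (4), the constants are

$$
\Sigma_{22}=4,\quad \Sigma_{12}=1,\quad \Sigma_{11}=\pi^2+2\zeta(3)-12\approx0.2737,\quad b_2=\sqrt{\pi/8},\quad b_1\approx0.178 .
$$

The value of $\Sigma_{11}$ follows by summing

$$
\frac1{m^3(m-1)^2}=\frac1{(m-1)^2}-\frac3{m-1}+\frac3m+\frac2{m^2}+\frac1{m^3}.
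$$

By Eq. (7), the mean Wehrl entropy of the COE lies below that of the CUE by $(b_1+o(1))/\sqrt j$. This proves the conjecture of Ref. [7].

In the kicked top class, with $\mathcal L_\infty=e^{\gamma-1}\approx0.655$, we obtain

$$
\mathbb E\,\mathcal I=\frac12-\sqrt{\frac{\pi}{32j}}+o(j^{-1/2}),\qquad \operatorname{Var}\mathcal I\sim\frac1{4j}, \tag{8}
$$

$$
\mathbb E\,\mathcal L=\mathcal L_\infty\Big(1-\frac{2b_1}{\sqrt j}\Big)+o(j^{-1/2}),\qquad \operatorname{Var}\mathcal L\sim\frac{\mathcal L_\infty^2\Sigma_{11}}{j}. \tag{9}
$$

The symmetry shift is thus of the same order as the width. In every class, the correlation coefficient of $\mathcal I$ and $\mathcal L$ tends to

$$
\frac{1}{2\sqrt{\pi^2+2\zeta(3)-12}}\approx0.956 .
$$

The relation between the two measures is therefore close to linear, but it does not become exactly linear in the semiclassical limit.

These formulas can be compared with the beta parameters published in Ref. [3] for $j=150$ and $k=6$.

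| | Mean of $\mathcal I$ | Mean of $\mathcal L$ | Std. dev. of $\mathcal I$ | Std. dev. of $\mathcal L$ |
|---|---|---|---|---|
| Beta fits of Ref. [3] | 0.471 | 0.623 | 0.055 | 0.043 |
| Eqs. (8) and (9) | 0.474 | 0.636 | 0.041 | 0.028 |

The symmetry term accounts for much of the displacement of the fitted means from $1/2$ and $\mathcal L_\infty$. The fitted widths exceed our leading-order values. The present results do not separate higher-order corrections from dynamical effects such as scars.

### B. The localized tail

**Theorem 2.** *Let $q\ge1$, and let $t=t_j$ satisfy $t\sqrt j\to\infty$ and $\limsup t/\Lambda_q<1$. Then*

$$
-\ln\mathbb P(W_q\ge w_q+t)\ \sim\ D\min_{0\le\varepsilon<1}\left\{\frac{(t-\Lambda_q\varepsilon^q)^2}{2\Sigma_{qq}}-\frac12\ln(1-\varepsilon)\right\}. \tag{10}
$$

The two terms describe two ways of localizing a state. A fraction $\varepsilon$ of the norm can condense on one coherent state, which raises $W_q$ by $\Lambda_q\varepsilon^q$ at the cost given by the logarithm. The rest of the deviation comes from a Gaussian fluctuation spread over the sphere. The theorem shows that no other mechanism is cheaper at leading order.

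We spell out the consequences in the kicked top class. For fixed $z$ in $(0,1/2)$ and in $(0,\mathcal L_\infty)$, respectively,

$$
-\ln\mathbb P(\mathcal I\le z)\sim\frac12\sqrt{j\Big(\frac1z-2\Big)},\qquad
-\ln\mathbb P(\mathcal L\le z)\sim\frac{j}{2\ln j}\,\ln\frac{\mathcal L_\infty}{z}. \tag{11}
$$

The two speeds differ, so $\mathbb P(\mathcal L\le z'\mid\mathcal I\le z)\to0$ for fixed $0<z<1/2$ and $z'<\mathcal L_\infty$. A state that is anomalously localized according to $\mathcal I$ is typically not so according to $\mathcal L$.

The two mechanisms compete in a transition window. For $\mathcal I$, set $t=\tau j^{-1/3}$ and $\varepsilon=rj^{-2/3}$ in Eq. (10). For every $\tau>0$,

$$
-\frac{\ln\mathbb P\big(1/\mathcal I\ge2+\tau j^{-1/3}\big)}{j^{1/3}}\to\chi_2(\tau)=\min_{r\ge0}\Big\{\frac{(\tau-r^2)^2}{8}+\frac r2\Big\}. \tag{12}
$$

A value $r>0$ does better than $r=0$ exactly when $\tau>r^2/2+2/r$. Hence $\chi_2=\tau^2/8$ up to $\tau_c=3\cdot2^{-1/3}$, where the minimizer jumps from $0$ to $2^{1/3}$.

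For $\mathcal L$, set $t=\tau/\ell$ and $\varepsilon=r/\ell^2$. Then

$$
-\frac{\ln\mathbb P\big(\mathcal L\le\mathcal L_\infty e^{-\tau/\ell}\big)}{j/\ell^2}\to\chi_1(\tau)=
\begin{cases}\tau^2/(2\Sigma_{11}), & \tau\le\Sigma_{11}/2,\\[2pt] \tau/2-\Sigma_{11}/8, & \tau\ge\Sigma_{11}/2.\end{cases} \tag{13}
$$

Here the minimizer $r=(\tau-\Sigma_{11}/2)_+$ leaves zero continuously.

### C. Status of the beta distribution

The family fitted in Ref. [3] has density proportional to $(z-z_{\min})^{a-1}(z_{\max}-z)^{b-1}$ on $[z_{\min},z_{\max}]$. Let $Z_j$ have such a law, with all four parameters allowed to depend on $j$.

**Corollary 3.** *In the kicked top class the following hold.*

1. *No sequence $Z_j$ satisfies Eq. (12) in place of $\mathcal I$ for all $\tau>0$. None satisfies Eq. (13) in place of $\mathcal L$ for all $\tau>0$.*
2. *If $Z_j$ obeys the same central limit theorem as $\mathcal I$, then $-j^{-1/2}\ln\mathbb P(Z_j\le z)\to\infty$ for each $z<1/2$.*
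3. *With the parameters*

$$
a=\frac{j}{2\ell},\qquad b=\frac{\Sigma_{11}\,j}{4\ell^2},\qquad z_{\min}=0,\qquad z_{\max}=\Big(1+\frac{b-1}{a}\Big)\mathbb E\mathcal L, \tag{14}
$$

*the variable $Z_j$ obeys the same central limit theorem as $\mathcal L$. Moreover, $\ln\mathbb P(Z_j\le\mathcal L_\infty e^{-t})\sim\ln\mathbb P(\mathcal L\le\mathcal L_\infty e^{-t})$ both for $j^{-1/2}\ll t\ll1/\ell$ and for $1/\ell\ll t\ll\ell$.*

By part 2 and Eq. (11), any beta law that fits the core of $\mathcal I$ underestimates the number of localized states by more than any factor $e^{C\sqrt j}$. By part 3, the beta law is a good asymptotic interpolation for $\mathcal L$, although it fails in the window $t\asymp1/\ell$. The scales for $\mathcal L$ separate only logarithmically, so Eq. (14) is not intended as a fit at moderate $j$.

## IV. Conclusion

In the random-matrix description of the chaotic kicked top, the localization measures have a jointly Gaussian core of width $j^{-1/2}$. Time-reversal symmetry displaces this core by a comparable amount. The localized tail follows Eq. (10) and contains a condensation transition that no beta law reproduces. An exact universal beta law is therefore incompatible with random-matrix statistics of the eigenvectors.

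Equations (8)–(13) have no adjustable parameters, so they can serve as a baseline for detecting scars, stickiness and dynamical localization. Proving any of them for the deterministic operator (1) remains open.

## Appendix A: Gaussian representation

Constants $C,c>0$ may depend on the orders $p,q$ but not on $j$. The symbols $O_P$ and $o_P$ denote bounds in probability. We identify $\mathbb C$ with $\mathbb R^2$.

Put $\mu=D\sigma$ and $f_h(x)=\sqrt{\kappa/2}\,\langle x|h\rangle$. By Eq. (2), $T:h\mapsto f_h$ is an isometry from $V$ into $L^2(\mu;\mathbb R^2)$. Also $\|f_h\|_\infty\le\sqrt{\kappa/2}\,|h|$.

Let $g$ be a standard Gaussian vector in $V$. Then $\psi=g/|g|$ is independent of $R=|g|^2/D$, and $|f_g|^2=Ru$. The projection onto $V$ is $\kappa^{-1}\sum_{U\in\mathcal G}U$, so

$$
\mathbb E f_g(x)\overline{f_g(y)}=\sum_{U\ \rm unitary}\langle x|Uy\rangle,\qquad
\mathbb E f_g(x)f_g(y)=\sum_{U\ \rm antiunitary}\langle x|Uy\rangle . \tag{A1}
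$$

In particular $1\le\mathbb E|f_g(x)|^2\le2$, because $\langle x|\Pi x\rangle=x_3^{2j}$. The real $2\times2$ covariance $M(x,y)$ of the field is the kernel of $TT^*$. It satisfies

$$
\|M(x,y)\|\le\tfrac12\sum_U|\langle x|Uy\rangle|,\qquad \int\|M(x,y)\|\,d\mu(y)\le2 . \tag{A2}
$$

Define

$$
F(z)=\begin{cases}|z|^{2q}-qw_q|z|^2, & q>1,\\ |z|^2\ln|z|^2-(2-\gamma)|z|^2, & q=1,\end{cases}
\qquad Y(h)=\int F(f_h)\,d\mu .
$$

A superscript will indicate the order when needed. Substituting $|f_g|^2=Ru$ gives $Y(g)/D=R^q(W_q-w_q)+r_q(R)$. Here $r_q(R)=w_q(R^q-qR)$ for $q>1$, and $r_1(R)=R\ln R-R$. Since $r_q'(1)=0$, every vector $g$ with $1/2\le R\le2$ satisfies

$$
Y(g)/D-r_q(1)=R^q(W_q-w_q)+O\big((R-1)^2\big). \tag{A3}
$$

**Lemma 1.** *We have $\mathbb EY/D=r_q(1)+\nu b_qj^{-1/2}+o(j^{-1/2})$ and $\operatorname{Cov}(Y^p,Y^q)/D\to\Sigma_{pq}$.*

*Proof.* Let $A=\mathbb E|f_g(x)|^2$ and $A'=|\mathbb Ef_g(x)^2|$. Then $|f_g(x)|^2$ has the law of $X(A+A'\cos\vartheta)$, with $X$ a unit exponential variable and $\vartheta$ an independent uniform angle. So $\mathbb EF(f_g(x))$ is a function $H(A,A')$, with $H(1,0)=r_q(1)$.

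This function is Lipschitz on $1\le A\le2$, $0\le A'\le A$. For $q=1$ this uses $A+A'\cos\vartheta\ge1-|\cos\vartheta|$, whose logarithm is integrable. Expansion in powers of $\cos\vartheta$ gives

$$
\tilde H(\rho):=H(1,\rho)-H(1,0)=\sum_{m\ge1}\frac{c_{2m}(q)}{4^m}\binom{2m}{m}\rho^{2m},
$$

which converges absolutely on $[0,1]$.

The antiunitary terms in Eq. (A1) at $y=x$ have moduli $\rho_i=(1-x_i^2)^j$, with $i=2$ for $\Theta$ and $i=1$ for $\Pi\Theta$. Summing over the $\nu$ terms that are present,

$$
\mathbb EF(f_g(x))=r_q(1)+\sum_i\tilde H(\rho_i)+O\big(x_3^{2j}+\min(\rho_1,\rho_2)\big).
$$

The error integrates to $O(1/j)$, since $\min(\rho_1,\rho_2)\le e^{-j(1-x_3^2)/2}$. Each $x_i$ is uniform on $[-1,1]$ under $\sigma$. Dominated convergence then gives

$$
\sqrt j\int\tilde H(\rho_i)\,d\sigma\to\frac12\int_{\mathbb R}\tilde H(e^{-r^2})\,dr=b_q .
$$

For the covariance we use the Gaussian interpolation identity

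$$
\operatorname{Cov}(\varphi_1(g),\varphi_2(g))=\int_0^1\mathbb E\,\nabla\varphi_1(g)\cdot\nabla\varphi_2\big(sg+\sqrt{1-s^2}\,g'\big)\,ds,
$$

where $g'$ is an independent copy of $g$. It bounds the modulus of $c(x,y):=\operatorname{Cov}\big(F^p(f_g(x)),F^q(f_g(y))\big)$ by $C\|M(x,y)\|$. With Eqs. (2) and (A2), this justifies dominated convergence in the following calculation.

Fix $x$ with $x_1x_2\ne0$. The $\kappa$ points $Ux$ are distinct, and only their neighborhoods contribute to the limit of $\int c(x,y)\,d\mu(y)$. They contribute equally, because $|f_g|$ is $\mathcal G$-invariant.

In normal coordinates $y=x+\omega/\sqrt j$ we have $d\mu\to d^2\omega/(\pi\kappa)$. Up to phases, $(f_g(x),f_g(y))$ tends to a pair of standard circular Gaussians with correlation $\rho=e^{-|\omega|^2/4}$. For such a pair, the Laguerre polynomials $L_m$ and $L_{m'}$ of the squared moduli have product expectation $\delta_{mm'}\rho^{2m}$.

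The Laguerre coefficients of $u^q$ are $(-1)^m\Gamma(q+1)\binom qm$. Those of $u\ln u$ are their $q$-derivatives at $q=1$. Thus $F$ has coefficient $0$ at $m=1$ and $c_m(q)$ for $m\ge2$. It follows that

$$
\int c(x,y)\,d\mu(y)\to\sum_{m\ge2}c_m(p)c_m(q)\int e^{-m|\omega|^2/2}\,\frac{d^2\omega}{\pi}=\Sigma_{pq}.
$$

Integration over $d\sigma(x)$ completes the proof. ∎

For $0\le s<1$ put $F_{s,x}(z)=\mathbb EF\big(z+\sqrt{1-s}\,f_g(x)\big)$ and $\lambda_s=1+|\ln(1-s)|$. If $x_1x_2\ne0$, the variable $f_g(x)$ is nondegenerate in $\mathbb R^2$, because $V$ contains $|j,j\rangle$ and $|j,j-2\rangle$. We discard the null set $x_1x_2=0$ in integrals, so that $F_{s,x}$ is smooth. Define also

$$
\Phi(z)=\begin{cases}|z|^{2q}, & q>1,\\ |z|^2\ln(1+|z|^2), & q=1,\end{cases}\qquad \Psi(h)=\int\Phi(f_h)\,d\mu .
$$

**Lemma 2.** *Uniformly in $j,s,x$, we have $|\nabla F_{s,x}(z)|\le C(1+|z|)^{2q}$ and*

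$$
\|\nabla^2F_{s,x}(z+w)-\nabla^2\Phi(w)\|\le C\lambda_s\times
\begin{cases}(1+|z|)^{2q}(1+|w|)^{(2q-3)_+}, & q>1,\\ \ln(2+|z|), & q=1.\end{cases} \tag{A4}
$$

*Proof.* The gradient bound follows from the same bound for $F$. For the Hessian, put $y=z+\sqrt{1-s}\,f_g(x)$.

For $q>1$, the difference $\nabla^2F-\nabla^2\Phi$ is constant. The Hessian $\nabla^2\Phi$ is homogeneous of degree $2q-2$ and smooth away from zero. Hence $\|\nabla^2\Phi(w+y)-\nabla^2\Phi(w)\|$ is at most $C|y|^{2q-2}$ if $|w|\le2|y|$, and at most $C|y||w|^{2q-3}$ otherwise. In both cases it is at most $C(1+|y|)^{2q}(1+|w|)^{(2q-3)_+}$. Taking expectations gives Eq. (A4).

For $q=1$, we have $\nabla^2F(w)=4\ln|w|\,\mathrm{Id}+O(1)$ and $\nabla^2\Phi(w)=4\ln(1+|w|)\,\mathrm{Id}+O(1)$. Moreover,

$$
\big|\ln|w+y|-\ln(1+|w|)\big|\le\ln(1+|y|)+\ln\big(1+|w+y|^{-1}\big).
$$

Some real component of $y$ is Gaussian with variance at least $(1-s)/2$. The last term therefore has expectation at most $C\lambda_s$, whatever the mean of $w+y$. The first term has expectation at most $C\ln(2+|z|)$. ∎

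Let $B_s$ be a standard Brownian motion in $V$. Put $Y_s(h)=\mathbb EY(h+\sqrt{1-s}\,g)$ and

$$
G_s=\nabla Y_s(B_s)=T^*\big[\nabla F_{s,x}(f_{B_s}(x))\big].
$$

Since $Y_s$ solves the backward heat equation, Itô's formula gives

$$
Y(B_1)-\mathbb EY=\int_0^1G_s\cdot dB_s . \tag{A5}
$$

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2([0,1];V)$.

**Lemma 3.** *(a) Every moment of $f_{G_s}(x)$ is bounded uniformly in $j,s,x$.*

*(b) With probability tending to one, $|f_{B_s}(x)|\le\ell$ and $|f_{G_s}(x)|\le C\ell^{2q}$ for all $s$ and $x$.*

*(c) $(G^p,G^q)/D\to\Sigma_{pq}$ in probability.*

*Proof.* We have $f_{G_s}(x)=\int M(x,y)\nabla F_{s,y}(f_{B_s}(y))\,d\mu(y)$. Equation (A2) and Lemma 2 give (a). They also reduce (b) to the bound on $f_{B_s}$.

At a fixed point $x$, the reflection principle gives $\mathbb P(\sup_s|f_{B_s}(x)|>\ell/2)\le Ce^{-c\ell^2}$. Take a union bound over a $j^{-3}$-net of $O(j^6)$ points. The function $|f_h|$ has Lipschitz constant at most $Cj|h|$, and $\sup_s|B_s|\le j$ with probability tending to one. This proves (b).

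For (c), Eq. (A5) and Lemma 1 give convergence of the expectation. The gradient of $\nabla Y_s^p\cdot\nabla Y_s^q$ at $B_s$ is the sum of $T^*[\nabla^2F^p_{s,x}(f_{B_s})f_{G^q_s}]$ and the same term with $p$ and $q$ exchanged. By (a) and Eq. (A4) at $w=0$, its mean square is at most $C\lambda_s^2D$. The Gaussian Poincaré inequality gives $\operatorname{Var}(G_s^p\cdot G_s^q)\le C\lambda_s^2D$. Integrating over $s$ shows that $(G^p,G^q)$ has standard deviation $O(\sqrt D)$. ∎

## Appendix B: Proof of Theorem 1

By Eq. (A5) and Lemma 3(c), each linear combination of the variables $(Y^q-\mathbb EY^q)/\sqrt D$ is the endpoint of a continuous martingale whose quadratic variation converges in probability to a constant. The martingale central limit theorem gives joint normality with covariance $\Sigma_{pq}$. Since $R-1=O_P(D^{-1/2})$, Eq. (A3) and Lemma 1 give

$$
\sqrt D\,\big(W_q-w_q-\nu b_qj^{-1/2}\big)=\frac{Y-\mathbb EY}{\sqrt D}+o_P(1). \tag{B1}
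$$

Next we bound the moments. The Burkholder–Davis–Gundy inequality and Lemma 3(a) give $\mathbb E|Y-\mathbb EY|^{2n}\le C_nD^n$. The event $|R-1|\le D^{-1/2}$ is independent of $\psi$ and has probability bounded below. On this event, Eq. (A3) gives

$$
\sqrt D\,|W_q-w_q|\le C\big(1+|Y-\mathbb EY|/\sqrt D\big).
$$

All moments of the left side are therefore bounded. This proves convergence of moments, including Eq. (7). The conclusions pass to $\mathcal I$ and $\mathcal L$ by Taylor expansion, since $1/w$ on $w\ge1$ and $e^{-w}$ on $w\ge0$ are smooth and Lipschitz.

Finally, consider two distinct, randomly chosen eigenvectors of one matrix. Up to phases, they have the law of $\psi_1=g_1/|g_1|$ and of the normalization of $g_2+h$. Here $g_1,g_2$ are independent and $h=-\langle\psi_1|g_2\rangle\psi_1$.

We have $\langle\psi_1|g_2\rangle=O_P(1)$, and Lemma 3(b) gives $\|f_h\|_\infty=O_P(\ell/\sqrt D)$. The vector $\nabla Y(g_2)$ has norm $O_P(\sqrt D)$ and is independent of $\psi_1$, so $\nabla Y(g_2)\cdot h=O_P(1)$. On $|z|\le2\ell$ the function $\nabla F$ is $\frac12$-Hölder with constant at most $\ell^C$. Hence

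$$
Y(g_2+h)-Y(g_2)=O_P\big(\ell^{C}D^{1/4}\big)=o_P(\sqrt D).
$$

By Eq. (B1), which also holds for $g_2+h$, the rescaled measures of the two eigenvectors are asymptotically independent. For any continuous test function of polynomial growth, the average over eigenvectors therefore has the stated limiting mean and a variance tending to zero. ∎

## Appendix C: Proof of Theorem 2

We use Föllmer's representation of relative entropy, as given in Proposition 1 and Theorem 2 of Ref. [17]. Related drift representations have been used to study condensation in nonlinear Schrödinger measures [18]. For a Borel set $E\subset V$ with $p=\mathbb P(g\in E)>0$, the representation has two consequences.

**(F1)** On some filtered probability space there are a Brownian motion $B$ and an adapted drift $v$ such that $B_1+\int_0^1v_s\,ds\in E$ almost surely and $\frac12\mathbb E\|v\|^2=-\ln p$.

**(F2)** For any adapted drift $v$, the law of $B_1+\int_0^1v_s\,ds$ has entropy at most $\frac12\mathbb E\|v\|^2$ relative to the law of $g$. If it gives $E$ probability $p'$, the data-processing inequality yields $-p'\ln p\le\frac12\mathbb E\|v\|^2+\ln2$.

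Write $\Sigma=\Sigma_{qq}$ and $K=\Lambda_qD^{1-q}$. Thus $K=(\kappa/2)^{q-1}/q$ for $q>1$, and $K=\ln N$ for $q=1$.

**Lemma 4.** *Let $h=h'+h''$, with $|h|^2\le D$ and $\|f_{h'}\|_\infty\le C\ell^{2q}$.*

*(a) We have $\Psi(h)\le(1+o(1))K|h''|^{2q}+\eta|h|^2$, where $\eta=\ell^{C}$ for $q>1$ and $\eta=C\ln\ell$ for $q=1$.*

*(b) Suppose $h''=\sqrt y\,e_0$, with $y\ge j^c$ if $q>1$ and $\ln y\sim\ell$ if $q=1$. Then $\Psi(h)\ge(1-o(1))Ky^q$.*

*Proof.* (a) Where $|f_h|\le\ell^{2q+1}$, we have $\Phi(f_h)\le\eta|f_h|^2$. Elsewhere $|f_h|\le(1+o(1))|f_{h''}|$. On that region use Eq. (5) if $q>1$, and $\ln(1+|f_h|^2)\le\ln(1+N)$ if $q=1$.

(b) Let $Q(x)=|\langle x|e_0\rangle|^2$. On the cap $Q\ge1/\ell$ we have $|f_h|^2\sim\kappa yQ/2$ uniformly. The integral of $Q^q$ over this cap with respect to $\sigma$ is $(1-\ell^{-q-1/2j})/(2jq+1)$. For $q=1$ we also have $\ln(1+|f_h|^2)\sim\ln N$ on the cap. Integration over the cap gives the claim. ∎

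By passing to subsequences, we may assume that $t/\Lambda_q$ converges. Steps 1–4 treat the limit zero, and Step 5 treats a positive limit.

### Step 1. The variational problem

Put $\Delta=Dt$ and $y_*=(\Delta/K)^{1/q}$. The hypotheses give

$$
\sqrt D=o(\Delta),\qquad j^c\le y_*=o(D),\qquad \eta y_*=o(\Delta).
$$

Define

$$
\mathcal J=\tfrac12\min\big\{\xi^2+y:\ \xi,y\ge0,\ \ \xi\sqrt{\Sigma D}+Ky^q\ge\Delta\big\}. \tag{C1}
$$

Then $2\mathcal J\le y_*$. Also $\mathcal J\to\infty$, because one of the two terms in the constraint must be at least $\Delta/2$.

The minimizer in Eq. (10) satisfies $\varepsilon\le y_*/D\to0$. Setting $y=D\varepsilon$ therefore shows that the right side of Eq. (10) is asymptotic to $\mathcal J$.

Multiplying $(\xi,y)$ by $\beta\ge1$ multiplies the left side of the constraint by at least $\beta$ and the cost by at most $\beta^2$. Factors $1+o(1)$ in the constraint thus change $\mathcal J$ only by a factor $1+o(1)$.

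### Step 2. The effect of a drift

Let $v$ be adapted with $\|v\|^2\le Cy_*$ almost surely, and put $h_s=\int_0^sv_r\,dr$. We claim that

$$
Y(B_1+h_1)-\mathbb EY=(G,v)+\Psi(h_1)+o_P(\Delta). \tag{C2}
$$

By Itô's formula, the left side equals $\int_0^1\nabla Y_s(B_s+h_s)\cdot(dB_s+v_s\,ds)$. Write

$$
\nabla Y_s(B_s+h_s)=G_s+\nabla\Psi(h_s)+\mathcal R_s .
$$

Integrate Eq. (A4) along the segment from $w=0$ to $w=f_{h_s}(x)$, with $z=f_{B_s}(x)$, and use that $T^*$ is a contraction. On the event in Lemma 3(b), this gives

$$
|\mathcal R_s|\le C\lambda_s\sqrt{y_*}\times\begin{cases}\ell^{2q}\,y_*^{(q-3/2)_+}, & q>1,\\ \ln\ell, & q=1.\end{cases}
$$

Recall that $\Delta=Ky_*^q$, and note that $(q-\frac32)_+<q-1$ for $q>1$. In both cases, then, $|\mathcal R_s|\le\lambda_s\,o(\Delta/\sqrt{y_*})$. Hence $(\mathcal R,v)=o(\Delta)$ on this event.

We also have $|\nabla\Psi(h_s)|\le\|\nabla\Phi(f_{h_s})\|_{L^2(\mu)}=O(\Delta/\sqrt{y_*})$. The stochastic integral therefore has quadratic variation $O_P(D+\Delta^2/y_*)=o_P(\Delta^2)$, so it is $o_P(\Delta)$. Finally, $\int_0^1\nabla\Psi(h_s)\cdot v_s\,ds=\Psi(h_1)$. This proves Eq. (C2).

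### Step 3. Upper bound on the probability

Let $E=\{W_q\ge w_q+t,\ |R-1|\le D^{-1/2}\}$. By independence, $\mathbb P(E)\ge c\,\mathbb P(W_q\ge w_q+t)$. On $E$, Eq. (A3) and Lemma 1 give $Y-\mathbb EY\ge(1-o(1))\Delta$.

Take the drift $v$ from (F1). If $\|v\|^2\ge y_*$, then already $\|v\|^2\ge2\mathcal J$. For the other case, apply Eq. (C2) to $v$ stopped when $\int_0^s|v_r|^2dr$ reaches $y_*$. Outside an event of probability $o(1)$, the inequality $\|v\|^2<y_*$ then implies

$$
(1-o(1))\Delta\le(G,v)+\Psi(h_1). \tag{C3}
$$

Decompose $v=\xi G/\|G\|+v^\perp$ path by path, with $(G,v^\perp)=0$. Put $y=\|v^\perp\|^2$, so that $\|v\|^2=\xi^2+y$. Integrating the two parts over $s$ gives $h_1=h'+h''$ with $|h''|^2\le y$.

Lemma 3 and $\xi^2=o(D)$ give $\|G\|\sim\sqrt{\Sigma D}$ and $\|f_{h'}\|_\infty\le C\ell^{2q}$, again outside an event of probability $o(1)$. Lemma 4(a) now turns Eq. (C3) into

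$$
(1-o(1))\Delta\le|\xi|\sqrt{\Sigma D}+Ky^q .
$$

By Step 1, $\|v\|^2\ge(2-o(1))\mathcal J$ with probability $1-o(1)$. Hence (F1) gives $-\ln\mathbb P(E)\ge(1-o(1))\mathcal J$. Since $\mathcal J\to\infty$, the same bound holds for $-\ln\mathbb P(W_q\ge w_q+t)$.

### Step 4. Lower bound on the probability

Let $(\xi,y)$ minimize Eq. (C1), and fix $\delta>0$. Let $s_0$ be the first time at which $\int_0^s|G_r|^2dr$ reaches $(1+\delta)\Sigma D$. By Lemma 3(c), the probability that this happens before time one tends to zero. Choose

$$
v_s=(1+\delta)\Big[\frac{\xi\,G_s\mathbf 1_{s\le s_0}}{\sqrt{\Sigma D}}+\sqrt y\,e_0\Big].
$$

This drift satisfies $\|v\|^2\le Cy_*$. Lemma 3(a) at the north pole gives $\mathbb E|G_s\cdot e_0|\le C$. Therefore

$$
\tfrac12\mathbb E\|v\|^2\le(1+\delta)^3(1+o(1))\mathcal J,\qquad (G,v)=(1+\delta)\xi\sqrt{\Sigma D}+o_P(\Delta).
$$

We also have $\Psi(h_1)\ge(1+\delta)Ky^q-o_P(\Delta)$. If $y\le y_*/\ell$, this holds because $\Psi\ge0$ and $Ky^q=o(\Delta)$. Otherwise it follows from Lemmas 3(b) and 4(b). For $q=1$ the hypothesis $\ln y\sim\ell$ is met, since a minimizer with $y>0$ requires $y_*>\Sigma D/(2K^2)$.

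Equation (C2) now gives $Y(B_1+h_1)-\mathbb EY\ge(1+\delta)\Delta-o_P(\Delta)$. For the vector $B_1+h_1$ we have $(R-1)^2=O_P(y_*/D)$, which is both $o_P(1)$ and $o_P(t)$. By Eq. (A3) and Lemma 1, its direction satisfies $W_q\ge w_q+t$ with probability tending to one. Applying (F2) and letting $\delta\to0$ yields $-\ln\mathbb P(W_q\ge w_q+t)\le(1+o(1))\mathcal J$.

### Step 5. A finite condensed fraction

Suppose $t/\Lambda_q\to\varepsilon_0^q$ with $0<\varepsilon_0<1$. Since $\Lambda_q\to\infty$, the right side of Eq. (10) is asymptotic to $-\frac D2\ln(1-\varepsilon_0)$. We have $W_q=\Psi(\sqrt D\,\psi)/D+O(1)$. The density of one coordinate on a sphere gives, for fixed $\varepsilon\in(0,1)$,

$$
\ln\mathbb P(\psi\cdot e_0\ge\sqrt\varepsilon)\sim\tfrac D2\ln(1-\varepsilon). \tag{C4}
$$

For the upper bound, fix $\varepsilon<\varepsilon_0$. By Lemma 3(b), the set $\mathcal A$ of unit vectors with $\sup u\le4\ell^2$ has probability at least $1/2$ for large $j$. A state within geodesic distance $\arcsin\sqrt\varepsilon$ of $\mathcal A$ has the form $\psi_0\cos\vartheta+\psi_1\sin\vartheta$, where $\psi_0\in\mathcal A$, $|\psi_1|=1$ and $\sin^2\vartheta\le\varepsilon$. Lemma 4(a) gives $W_q\le(\varepsilon^q+o(1))\Lambda_q<w_q+t$ for such states. By Lévy's isoperimetric inequality [19], the remaining states have probability at most $\mathbb P(\psi\cdot e_0\ge\sqrt\varepsilon)$.

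For the lower bound, fix $\varepsilon>\varepsilon_0$ and condition on $\psi\cdot e_0\ge\sqrt\varepsilon$. The normalized component $\psi'$ orthogonal to $e_0$ remains uniform, and it has the law of the direction of $g-(g\cdot e_0)e_0$. Thus $\|f_{\sqrt D\psi'}\|_\infty\le3\ell$ with probability tending to one. On that event, Lemma 4(b) gives $W_q\ge(\varepsilon^q-o(1))\Lambda_q>w_q+t$.

Use Eq. (C4) in both bounds and let $\varepsilon\to\varepsilon_0$. ∎

## Appendix D: Proof of Corollary 3

**Part 1.** The functions $\chi_1$ and $\chi_2$ are continuous and strictly increasing. Suppose that $Z_j$ satisfies Eq. (12) or Eq. (13), and let $n_j$ be the corresponding speed. Put $X_j=4j^{1/3}(\frac12-Z_j)$ or $X_j=\ell(1-Z_j/\mathcal L_\infty)$, respectively. Then $X_j$ has a beta density $p_j$, and for all $\tau,\delta>0$,

$$
-n_j^{-1}\ln\mathbb P(\tau\le X_j\le\tau+\delta)\to\chi(\tau).
$$

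Fix a compact interval in $(0,\infty)$. For large $j$, the support of $p_j$ contains a fixed neighborhood of it. Comparing the masses of adjacent short intervals shows that $p_j'$ is negative somewhere on each side of it. The derivative of a beta density changes sign at most once, so $p_j$ decreases throughout the interval. It follows that $-n_j^{-1}\ln p_j\to\chi$ locally uniformly.

Now write $-\ln p_j=\text{const}-A_-\ln(\tau-\tau_-)-A_+\ln(\tau_+-\tau)$, where $[\tau_-,\tau_+]$ is the support and $A_\pm>-1$. A term with a negative $A_\pm$ has bounded oscillation on compact sets. It can be absorbed into the constant without changing the limit. The remaining terms have nonnegative second and fourth derivatives. Hence $\chi''\ge0$ and $\chi''''\ge0$ as distributions.

The function $\chi_2$ violates the first inequality, since $\chi_2(0+)=0$ and $0<\chi_2(\tau)\le\sqrt\tau/2$. The function $\chi_1$ violates the second, since $\chi_1''$ is a nonconstant step function and so is not convex.

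**Part 2.** If a shape parameter is below one, the beta density is monotone or U-shaped. Such densities cannot converge weakly to a Gaussian, so eventually $a,b\ge1$. The density and the distribution function are then log-concave.

Thus $r\mapsto-\ln\mathbb P\big(Z_j\le\mathbb E\mathcal I-r/(2\sqrt j)\big)$ is convex. It converges pointwise to the corresponding Gaussian function, whose slope is unbounded. Convexity forces its value at $r\sim(1-2z)\sqrt j$, divided by $\sqrt j$, to tend to infinity.

**Part 3.** The variable $y=\ln(z_{\max}/Z_j)$ has density proportional to $e^{-\Omega(y)}$, where

$$
\Omega(y)=ay-(b-1)\ln(1-e^{-y}).
$$

For large $j$ this function is convex. Its minimum is at $y_0=\ln(1+(b-1)/a)\sim\Sigma_{11}/(2\ell)$, and $y-y_0=\ln(\mathbb E\mathcal L/Z_j)$.

For $|y-y_0|=o(1/\ell)$ we have $\Omega''(y)\sim b/y_0^2\sim j/\Sigma_{11}$. Together with convexity, this gives the central limit theorem. It also gives the tail exponent $jt^2/(2\Sigma_{11})$ for $j^{-1/2}\ll t\ll1/\ell$.

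For $t\gg1/\ell$, concavity of $1-e^{-y}$ gives

$$
0\le at-\big[\Omega(y_0+t)-\Omega(y_0)\big]\le b\ln(1+t/y_0)=o(at).
$$

The tail exponent is therefore asymptotic to $at=jt/(2\ell)$. The shift $\ln(\mathcal L_\infty/\mathbb E\mathcal L)=O(j^{-1/2})$ is negligible in both ranges, and both exponents agree with Eq. (10) there. ∎
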